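\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclareMathOperator{\domhad}{domhad}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\title{\bf\boldmath Short Proofs for Dominating $K_t$-Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \defn{dominating $K_t$-model} is a list of $t$ disjoint connected sets of vertices, each of which dominates all the later ones. Illingworth and Wood proved three principal theorems about these models: minimum degree 3 forces a dominating $K_4$-model; for constant $p$, the largest model in $G(n,p)$ has order $(1+o(1))\,n/\log_{1/(1-p)}n$; and graphs with no dominating $K_t$-model have average degree less than $2^{t-2}$ and are $2^{t-2}$-colourable. We give short self-contained proofs of all three. The first needs no case analysis, the second reduces to two direct first-moment estimates, and the third is an edge count along a graph search.
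\end{abstract}

\section{Introduction}

Call a set $A$ of vertices in a graph $G$ \defn{connected} if $A$ is non-empty and $G[A]$ is connected. Let \defn{$N(A)$} be the set of vertices outside $A$ with a neighbour in $A$. Following Illingworth and Wood~\cite{IW}, disjoint connected sets $T_1,\dots,T_t$ form a \defn{dominating $K_t$-model} $(T_1,\dots,T_t)$ if $T_j\subseteq N(T_i)$ whenever $i<j$. The $T_i$ are its \defn{branch sets}, and \defn{$\domhad(G)$} is the largest $t$ for which $G$ has such a model. Asking only that $T_j$ meets $N(T_i)$ would define a $K_t$-minor. This note simplifies the proofs of the main theorems of \cite{IW}.

Start with $t=4$. Hadwiger~\cite{Hadwiger} and Dirac~\cite{Dirac} showed that minimum degree 3 forces a $K_4$-minor, and Illingworth and Wood showed that it forces a dominating $K_4$-model. Their proof optimises a cycle together with a component of its complement, and then rules out the other components by constructing new cycles in two cases. Gir\~ao et al.~\cite{D4CT} prove a rooted version with the same extremal choice, after an inductive reduction to 2-connected graphs, and they too reroute the cycle. The theorem also follows from the result of Thomassen and Toft~\cite{TT} that every connected graph of minimum degree at least 3 has a non-separating induced cycle, but that result contains the whole difficulty. We keep the idea, used in these works, of growing a connected set that avoids a cycle. We then finish in one step by looking at the leaves of a forest (Theorem~\ref{K4}), with no cases, rerouting or induction.

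Next consider the random graph $G(n,p)$. Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE} determined the order of its largest complete minor. The dominating analogue (Theorem~\ref{Gnp}) has the longest proof in \cite{IW}, and is where we save the most. The lower bound in \cite{IW} uses a sharp estimate for the probability that a random graph is disconnected, followed by an analysis of pairs of parts. We test each part on its own, asking it to dominate the whole graph, and a crude connectivity estimate is then enough. The upper bound in \cite{IW} normalises a model to a partition of all the vertices, and controls the unequal part sizes by the AM--GM inequality and a factorial estimate. We discard the large branch sets, after which no optimisation is needed. These devices have precedents. Packings of connected dominating sets in random regular and pseudorandom graphs are studied by Dragani\'c and Krivelevich~\cite{DK}. Separating small sets from large ones is standard for minors and greedy colourings of random graphs; see \cite{BCE} and McDiarmid~\cite{McDiarmid}.

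Finally consider general $t$. Illingworth and Wood adapted the contraction argument of Mader~\cite{Mader} to show that average degree $2^{t-2}$ forces a dominating $K_t$-model. By a separate layering argument they bounded the chromatic number of graphs with no such model by $2^{t-2}$, and by $3\cdot2^{t-4}$ for $t\geq4$. We obtain all three bounds from one count (Lemma~\ref{Search}). The count is Mader's idea recast as a graph search, which removes the contractions and the rooted double induction. The gain here is more modest: for the colouring bounds alone, the layering proof is about as short. For large $t$, Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT} have since obtained much better bounds by longer arguments, showing that average degree $6t^2$ suffices, as does $Ct(\log t)^2$ for some constant $C$.

The bound on the independence number in \cite{IW}, which follows Duchet and Meyniel~\cite{DM}, is not revisited here.

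\section{Basics}

Graphs are finite and simple, and have at least one vertex. A set $A$ is \defn{dominating} in $G$ if $A\cup N(A)=V(G)$. The following facts are immediate from the definition of a model.

\begin{obs}\label{Basic}
In any graph $G$:
\begin{itemize}
\item[\textup{(a)}] any $k$ branch sets of a dominating model, kept in order, form a dominating $K_k$-model;
\item[\textup{(b)}] any $t$ disjoint connected dominating sets form a dominating $K_t$-model;
\item[\textup{(c)}] if $H$ is a connected set, then placing $H$ in front of a dominating $K_{t-1}$-model in $G[N(H)]$ gives a dominating $K_t$-model.
\end{itemize}
\end{obs}

\section{Dominating \texorpdfstring{$K_4$}{K4}-Models}

\begin{thm}[\cite{IW}]\label{K4}
If $G$ has minimum degree at least $3$, then $G$ has a dominating $K_4$-model.
\end{thm}

\begin{proof}
Pass to a component of $G$. Deleting one vertex leaves minimum degree at least 2, so there is a maximal connected set $H$ such that $G-H$ contains a cycle. Let $C$ be an induced cycle in $G-H$, and fix $z\in N(H)$. By maximality, each vertex of $N(H)$ lies on every cycle of $G-H$. So $N(H)\subseteq V(C)$, and $F\coloneqq G-H-z$ is a forest containing the path $C-z$.

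A vertex of degree at most 1 in $F$ has a neighbour in $H$. Hence it lies on $C$, and so it is an end of $C-z$. Every maximal path in the forest $F$ therefore equals $C-z$, which gives $F=C-z$. Thus $G-H$ is the induced cycle $C$, and every vertex of $C$ has a neighbour in $H$. For any edge $xy$ of $C$, the sequence $(H,V(C)\setminus\set{x,y},\set{x},\set{y})$ is the required model.
\end{proof}

Repeatedly deleting a vertex of degree at most 2 gives the next result.

\begin{cor}[\cite{IW}]
If $G$ has $n\geq2$ vertices and no dominating $K_4$-model, then $G$ is $2$-degenerate, is $3$-colourable, and has at most $2n-3$ edges.
\end{cor}

\section{Random Graphs}

Recall that \defn{$G(n,p)$} has $n$ vertices, with each pair adjacent independently with probability $p$. An event holds \defn{with high probability} if its probability tends to 1 as $n\to\infty$.

\begin{thm}[\cite{IW}]\label{Gnp}
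Fix $p\in(0,1)$ and let $b\coloneqq 1/(1-p)$. With high probability,
\[
\domhad(G(n,p))=(1+o(1))\,\frac{n}{\log_b n}.
\]
\end{thm}

\begin{proof}
Fix $\epsilon\in(0,1)$. Note that a given vertex outside a given set $S$ has no neighbour in $S$ with probability $b^{-\abs{S}}$.

For the lower bound, fix $t\coloneqq\floor{n/s}$ disjoint sets of size $s\coloneqq\ceil{(1+\epsilon)\log_b n}$. If one of them, $S$, is not a connected dominating set, then some vertex outside $S$ has no neighbour in $S$, or some two vertices of $S$ have no common neighbour in $S$. This has probability at most
\[
n\,b^{-s}+s^2(1-p^2)^{s-2}=o(1),
\]
since $nb^{-s}\leq n^{-\epsilon}$ and $s\to\infty$. By Markov's inequality, with high probability at most $\epsilon t$ of the sets fail, and then $\domhad(G(n,p))\geq(1-\epsilon)t$ by Observation~\ref{Basic}(b).

For the upper bound, call a non-empty set \defn{small} if it has at most $r\coloneqq(1-\epsilon)\log_b n$ vertices, and let $k\coloneqq\ceil{n^{1-\epsilon/2}}$. There are at most $n^{rk}$ sequences $(S_1,\dots,S_k)$ of disjoint small sets. Fix one, and fix a vertex $v_j$ in each $S_j$. The events $v_j\in N(S_i)$, for $i<j$, concern disjoint sets of possible edges, and each has probability at most $1-b^{-r}=1-n^{\epsilon-1}$. So the probability that some dominating $K_k$-model has only small branch sets is at most
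\[
n^{rk}\bigl(1-n^{\epsilon-1}\bigr)^{\binom{k}{2}}
\leq\exp\Bigl(k\bigl(r\ln n-\tfrac{k-1}{2}\,n^{\epsilon-1}\bigr)\Bigr)=o(1),
\]
since $(k-1)n^{\epsilon-1}\sim n^{\epsilon/2}$ while $r\ln n=O(\ln^2n)$. By Observation~\ref{Basic}(a), with high probability every dominating model has fewer than $k$ small branch sets. It has at most $n/r$ other branch sets, so $\domhad(G(n,p))\leq k+n/r$.

The two bounds are asymptotic to $\frac{1-\epsilon}{1+\epsilon}\cdot\frac{n}{\log_bn}$ and $\frac{1}{1-\epsilon}\cdot\frac{n}{\log_bn}$, and $\epsilon$ is arbitrary.
\end{proof}

The proof also works with $\epsilon=6\ln\ln n/\ln n$. Indeed, $n^{\epsilon/2}=\ln^3n$ then still dominates $r\ln n$, and each set in the lower bound fails with probability $o(\epsilon)$. So the $o(1)$ term in Theorem~\ref{Gnp} is $O(\ln\ln n/\ln n)$.

\section{Average Degree}

As observed in \cite{IW}, random graphs give a lower bound on the average degree needed to force a model.

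\begin{cor}[\cite{IW}]
For each $\epsilon\in(0,1)$ and all large $t$, some graph of average degree at least $(1-\epsilon)t\ln t$ has no dominating $K_t$-model.
\end{cor}

\begin{proof}
Since $p/\ln b\to1$ as $p\to0$, we can fix $p$ and $c$ with $(1-\epsilon)/p<c<1/\ln b$. Let $n\coloneqq\ceil{ct\ln t}$. With high probability, $G(n,p)$ has average degree $(pc+o(1))\,t\ln t$ by Chebyshev's inequality, and $\domhad(G(n,p))=(c\ln b+o(1))\,t<t$ by Theorem~\ref{Gnp}.
\end{proof}

All the upper bounds for general $t$ come from the following count.

\begin{lem}\label{Search}
Let $t\geq2$ and $k\geq1$ be integers such that minimum degree at least $k$ forces a dominating $K_{t-1}$-model. Then every $n$-vertex graph $G$ with no dominating $K_t$-model has at most $k(n-1)$ edges.
\end{lem}

\begin{proof}
It suffices to treat connected $G$. List its vertices as follows, starting from any $v_1$. Given the connected set $H_i\coloneqq\set{v_1,\dots,v_i}$ with $i<n$, choose $v_{i+1}\in N(H_i)$ with at most $k-1$ neighbours in $N(H_i)$. Such a vertex exists by Observation~\ref{Basic}(c).

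Mark the $n-1$ edges that join each of $v_2,\dots,v_n$ to its earliest neighbour. If an edge $v_iv_j$ with $i<j$ is unmarked, then $v_j$ has a neighbour before $v_i$; that is, $i\geq2$ and $v_j\in N(H_{i-1})$. By the choice of $v_i$, there are at most $k-1$ such edges for each $i\geq2$. Hence $\abs{E(G)}\leq(n-1)+(k-1)(n-1)$.
\end{proof}

The first part of the next theorem is from \cite{IW}.

\begin{thm}\label{Average}
A dominating $K_t$-model is forced by average degree at least $2^{t-2}$ for $t\geq2$, and by average degree at least $3\cdot2^{t-4}$ for $t\geq5$.
\end{thm}

\begin{proof}
By Lemma~\ref{Search}, if minimum degree at least $k$ forces a dominating $K_{t-1}$-model, then average degree at least $2k$ forces a dominating $K_t$-model, and hence so does minimum degree at least $2k$. Iterate this. For the first bound, start from the fact that an edge is a dominating $K_2$-model. For the second, start from Theorem~\ref{K4}.
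\end{proof}

For $t=5$ the bound 6 is best possible, since planar triangulations have no $K_5$-minor and their average degree tends to 6.

\section{Colouring}

\begin{thm}[\cite{IW}]
Let $G$ have no dominating $K_t$-model. Then $\chi(G)\leq2^{t-2}$ if $t\geq2$, and $\chi(G)\leq3\cdot2^{t-4}$ if $t\geq4$.
\end{thm}

\begin{proof}
By Theorems~\ref{K4} and~\ref{Average}, every subgraph of $G$ has a vertex whose degree is less than the stated bound. Colour greedily.
\end{proof}

Bollob\'as~\cite{Bollobas} proved that $\chi(G(n,\frac12))=(\frac12+o(1))\,n/\log_2n$ with high probability. Together with Theorem~\ref{Gnp}, this recovers the conclusion of \cite{IW} that $\chi(G)\leq\domhad(G)$ for almost every graph $G$. The inequality is now known to fail for some graphs~\cite{IS}.

\section{Open Problems}

Two questions are left open by these arguments.

\begin{itemize}
\item What is the second-order term of $\domhad(G(n,p))$? The proof of Theorem~\ref{Gnp} bounds it by $O(n\ln\ln n/\ln^2n)$ in absolute value, but does not determine its sign.
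\item Does average degree $O(t\log t)$ force a dominating $K_t$-model, as conjectured in \cite{IW}? The bound in \cite{GNTT} is within a factor of $O(\log t)$ of this.
\end{itemize}

\end{document}
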